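# AG codes achieve list-decoding capacity: a proof by deleting coordinates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brakensiek, Dhar, Gopi and Zhang proved that randomly punctured algebraic-geometry (AG) codes of rate $R$ are list-decodable to radius $\frac{L}{L+1}(1-R-\varepsilon)$ with list size $L$, over fields of size $\exp(O(L/\varepsilon))$. We give a short proof with slightly better constants. It deletes coordinates one at a time and counts dimensions. It needs no GM-MDS theorem, potential function or quotient construction. The only geometric input to the main argument is a bound on the number of zeros of a function.

## 1. Introduction

A code $C\subseteq\mathbb F_q^n$ is *$(\rho,\ell)$ average-radius list-decodable* if any $\ell+1$ distinct codewords have average Hamming distance greater than $\rho n$ from every $y\in\mathbb F_q^n$. Every ball of radius $\rho n$ then contains at most $\ell$ codewords.

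We cite two standard facts and prove everything else.

* **Function fields** [Sti]. Let $D$ be a divisor of a function field of genus $g$. A nonzero function in $\mathcal L(D)$ vanishes at no more than $\deg D$ rational places outside the support of $D$. Also $\dim\mathcal L(D)\ge\deg D+1-g$, with equality if $\deg D\ge 2g-1$. Adding a rational place to $D$ raises $\dim \mathcal L(D)$ by at most one.
* **The Garcia–Stichtenoth tower** [GS]. For a prime power $p$, level $h$ of the tower is a function field over $\mathbb F_{p^2}$ of genus $g\le 2p^h$. It has a rational place $P_\infty$ and a set $\Omega$ of $p^h(p-1)$ other rational places.

**Theorem 1.** *Let $L\ge1$ be an integer, and let $R,\varepsilon>0$ with $R+\varepsilon\le1$. Let $n\ge 3L(L+1)/\varepsilon$, with $k=Rn$ an integer. Let $p$ be a prime power with*
$$p\ \ge\ 1+4/R+6L\cdot 2^{3(L+1)/\varepsilon}.$$
*Take any level $h$ of the tower with $p^h\ge k/4$, and any $s$ with $\dim\mathcal L(sP_\infty)=k$. Choose distinct $x_1,\dots,x_n\in\Omega$ uniformly at random. With probability at least $1-2^{-(L+1)n}$, the code*
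$$\{(f(x_1),\dots,f(x_n)) : f\in\mathcal L(sP_\infty)\}\subseteq\mathbb F_{p^2}^{\,n}$$
*has rate $R$ and is $\big(\frac{\ell}{\ell+1}(1-R-\varepsilon),\,\ell\big)$ average-radius list-decodable for every $1\le\ell\le L$.*

*The same holds for independent uniform points, and then the term $4/R$ may be dropped.*

This contains the main theorem of Brakensiek, Dhar, Gopi and Zhang [BDGZ, Theorems 1.3 and 4.33]. Their statement has the larger term $12eL\varepsilon^{-1}2^{5(L+2)/\varepsilon}$ in the bound on $p$, and success probability $1-2^{-Ln}$ for large $n$. It takes $k/4\le p^h\le k/2$ and $s=k+g-1$. In that case $s\ge 2g-1$, so $\dim\mathcal L(sP_\infty)=k$ as required above.

For $0<\eta<1-R$, take $\varepsilon=\eta/2$ and $L=\lceil 2(1-R)/\eta\rceil$. The radius is then at least $1-R-\eta$. So at fixed rate these codes achieve capacity with list size $O(1/\eta)$ over fields of size $\exp(O(1/\eta^2))$.

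### Previous proofs

There are two known routes to results of this kind.

**The GM-MDS route.** Brakensiek, Gopi and Makam [BGM] showed that generic Reed–Solomon codes are optimally list-decodable. They used the GM-MDS theorem of Lovett and of Yildiz and Hassibi. Guo and Zhang [GZ] and Alrabiah, Guruswami and Li [AGL] reduced the field size to quadratic and then linear, at a loss of $\varepsilon$ in the radius.

The proof in [BDGZ] follows this route. It combines the generalized GM-MDS theorem for varieties [BDG], a duality theory of relaxed higher order MDS codes, and an algorithm that repeatedly replaces vanishing minors.

**The local-properties route.** Levi, Mosheiff and Shagrithaya [LMS] avoided GM-MDS for Reed–Solomon codes. They expose the points in order and track the $\mathbb F_q(X)$-span of the space of candidate lists. Their failure bound for one agreement pattern has exponent $\Omega(\varepsilon n/L)$, which leads to field size $n\exp(O(L^2/\varepsilon))$. Two papers from October 2026 develop this method.

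* Yuan and Zhu [YZ] extend it to one-point AG codes and obtain thresholds for all local coordinate-wise linear properties, including list decoding. Their proof is recursive. It constructs quotient maps that are regular at the sampled places and have controlled pole orders. They do not aim to improve the alphabet bound of [BDGZ].
* Goyal, Guruswami, Sun and Wootters [GGSW] improve the exponent to $\Omega(\varepsilon n)$ for Reed–Solomon codes. They use a dynamic potential, and maintain a presentation of the successive quotients to control degrees.

### What is new

The contribution is the proof of Lemma 3 below. We start with all $n$ constraints imposed and delete them one at a time. A dimension count always supplies a coordinate whose deletion either enlarges the span of the solutions or exhibits a zero of a small determinant. The span can grow at most $L-1$ times, so almost every deletion exhibits such a zero.

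The count is made afresh at each step, so no potential is needed. All determinants have their entries in the message space itself, so there are no quotients whose degrees or poles must be tracked. As a result, the argument gives exponent about $\varepsilon n-L$ for every genus and divisor, and even on varieties of any dimension.

Several ingredients are borrowed:

* Comparing a solution space with its span over the function field comes from [LMS].
* That changes of this span need only cost an additive $L$ in the exponent appears in [GGSW].
* The union bound over sequences of exceptional indices is from [GZ]. Compressing such sequences into increasing runs is from [AGL].
* Section 4 uses the minimal-sublist argument of [ST, AGL] and a partition argument of Chen and Zhang [CZ].

Sections 2–5 prove Theorem 1. Section 6 derives the companion results on tensor codes and varieties.

## 2. A general statement

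Let $F=\mathbb F_q$, and let $A$ be an $F$-subalgebra of a field $K$. Let $\Omega$ be a set of $N$ points, where each $x\in\Omega$ gives an $F$-algebra homomorphism $A\to F$, written $f\mapsto f(x)$. Let $V\subseteq A$ be an $F$-subspace of dimension $k\ge1$. Fix $L\ge 1$ and assume:

> **(Z)** Every nonzero determinant of order at most $L$ with entries in $V$ vanishes at no more than $\Delta$ points of $\Omega$.

For AG codes, $K$ is the function field and $V=\mathcal L(D)$. The set $\Omega$ consists of rational places outside the support of $D$, and $A$ is the ring of functions with no pole in $\Omega$. A determinant of order $j$ lies in $\mathcal L(jD)$, so (Z) holds with $\Delta=L\deg D$.

Sample $x_1,\dots,x_n$ uniformly from $\Omega$, and put
$$\delta=\begin{cases}\Delta/N&\text{when sampling with replacement,}\\ \Delta/(N-n)&\text{when sampling without replacement }(N>n).\end{cases}$$
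Write $\operatorname{ev}f=(f(x_1),\dots,f(x_n))$. Fix a real number $r$ with $0\le r\le n-k$ and an integer $t$ with $L\le t\le r+1$. Set
$$\beta=\binom nt L^t\,\delta^{\,t-L}.$$

**Theorem 2.** *With probability at least $1-2^{(L+1)n}\beta$, the following holds. For all $1\le\ell\le L$, all distinct $f_0,\dots,f_\ell\in V$ and all $y\in F^n$,*
$$\sum_{a=0}^{\ell}\operatorname{dist}(\operatorname{ev}f_a,\,y)>\ell\,(n-k-r).\tag{1}$$

Taking $\ell=1$ and $y=\operatorname{ev}f_0$ in (1) shows that $\operatorname{ev}$ is injective on $V$. So the code $\operatorname{ev}(V)$ then has dimension $k$.

## 3. The deletion lemma

**Lemma 3.** *Let $1\le\ell\le L$. Let $M_1,\dots,M_n$ be fixed matrices over $F$, each with $\ell$ columns, such that*
$$\sum_{i=1}^n\dim_K M_iW\ \ge\ (k+r)\dim_KW\qquad\text{for every $K$-subspace }W\subseteq K^\ell.\tag{2}$$
*Then the probability that some nonzero $f\in V^\ell$ satisfies $M_if(x_i)=0$ for all $i$ is at most $\beta$.*

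*Proof.* We may assume $\delta\le1$. For $S\subseteq[n]$ define
$$U_S=\{f\in V^\ell: M_if(x_i)=0\text{ for all }i\in S\},\qquad W_S=\operatorname{span}_KU_S\subseteq K^\ell .$$
Both depend only on the points indexed by $S$, and both can only grow when $S$ shrinks. We must bound $\Pr[U_{[n]}\ne0]$.

For an $F$-subspace $U\subseteq V^\ell$, let $e_i(U)$ be the rank of the $F$-linear map $f\mapsto M_if(x_i)$ on $U$. This rank is monotone in $U$. We write $S-i$ for $S\setminus\{i\}$.

**Step 1: a rare event.** Call $i\notin S$ *unlucky for $S$* if
$$e_i(U_S)<\dim_KM_iW_S .$$
*Given the points indexed by $S$, the probability that $i$ is unlucky for $S$ is at most $\delta$.*

To see this, let $c=\dim_KM_iW_S\le L$. We may assume $c\ge1$. Choose $f^1,\dots,f^c\in U_S$ such that $M_if^1,\dots,M_if^c$ are independent over $K$. The matrix with these columns has entries in $V$ and has a nonzero $c\times c$ minor. These choices do not involve $x_i$. If the minor does not vanish at $x_i$, then the vectors $M_if^j(x_i)$ are independent over $F$, so $e_i(U_S)\ge c$. By (Z), at most $\Delta$ values of $x_i$ make $i$ unlucky.

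**Step 2: a coordinate to delete.** Fix points for which $U_{[n]}\neq0$. Call $i\in S$ *weak in $S$* if
$$e_i(U_{S-i}\cap W_S)<\dim_KM_iW_S .$$

**(a)** *If $|S|\ge n-r$, then $S$ has a weak element.*

Let $W=W_S$ and $d=\dim_KW$. The projection onto some $d$ coordinates is injective on $W$. It embeds $V^\ell\cap W$ in $V^d$, so $\dim_F(V^\ell\cap W)\le kd$. Impose the constraints of $S$ on $V^\ell\cap W$ in increasing order. Monotonicity and rank–nullity give
$$\sum_{i\in S}e_i(U_{S-i}\cap W)\ \le\ \sum_{i\in S}e_i(U_{S\cap[i-1]}\cap W)\ =\ \dim_F(V^\ell\cap W)-\dim_FU_S\ <\ kd,$$
where the last step uses $U_S\ne0$. On the other hand, there are at most $r$ indices outside $S$, and each contributes at most $d$ to (2). Hence $\sum_{i\in S}\dim_KM_iW\ge kd$. Comparing the two sums proves (a).

**(b)** *Suppose $i$ is weak in $S$ and $W_{S-i}=W_S$. Then $i$ is unlucky for $S-i$, and every weak element of $S-i$ is weak in $S$.*

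The first claim holds because $U_{S-i}\subseteq W_{S-i}=W_S$, so the two definitions coincide. For the second, let $j$ be weak in $S-i$, and write $W=W_S=W_{S-i}$. Then
$$e_j(U_{S-j}\cap W)\le e_j(U_{S-i-j}\cap W)<\dim_KM_jW .$$

**Step 3: delete and count.** Start from $S_1=[n]$. For $a=1,\dots,t$ put
$$d_a=\dim_KW_{S_a},\qquad i_a=\text{the smallest weak element of }S_a,\qquad S_{a+1}=S_a-i_a .$$
This is possible by (a), since $|S_a|\ge n-t+1\ge n-r$. Call the sequence $(d_a,i_a)_{a=1}^t$ the *record*.

The spaces $W_{S_a}$ are nested, so $1\le d_1\le\dots\le d_t\le L$. Hence $d_a=d_{a+1}$ for at least $t-L$ values of $a<t$. For each such $a$ we have $W_{S_a}=W_{S_{a+1}}$, and (b) gives
$$i_a\text{ is unlucky for }S_{a+1},\qquad\text{and}\qquad i_a<i_{a+1}.$$
In particular, the pairs $(d_a,i_a)$ increase lexicographically. A record is therefore determined by the set $\{i_1,\dots,i_t\}$ and one label in $[L]$ for each of its elements. So there are at most $\binom ntL^t$ possible records.

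Now fix one possible record, which fixes the sets $S_a$, and draw the points at random. Reveal first the points indexed by $S_{t+1}$, and then $x_{i_t},\dots,x_{i_1}$ in that order. Just before $x_{i_a}$ is revealed, the known points are exactly those indexed by $S_{a+1}$. Revealing it decides whether $i_a$ is unlucky for $S_{a+1}$, and by Step 1 this has conditional probability at most $\delta$. The fixed record requires at least $t-L$ specified events of this kind, so it occurs with probability at most $\delta^{t-L}$. Summing over records gives $\beta$. ∎

## 4. Proof of Theorem 2

Put $\kappa=k+r$, and suppose that $f_0,\dots,f_\ell$ and $y$ violate (1). Write $z_+=\max(z,0)$ and define
$$E_i=\{a: f_a(x_i)=y_i\},\qquad w(J)=\sum_{i=1}^n(|E_i\cap J|-1)_+\quad\text{for }J\subseteq\{0,\dots,\ell\}.$$
Then
$$w(\{0,\dots,\ell\})\ \ge\ \sum_i|E_i|-n\ \ge\ (\ell+1)n-\ell(n-\kappa)-n\ =\ \kappa\ell .$$
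Choose a minimal $J$ with $|J|\ge2$ and $w(J)\ge\kappa(|J|-1)$. Discard the functions outside $J$ and relabel. Singletons have weight zero, so we now have $1\le \ell\le L$ and
$$w(\{0,\dots,\ell\})\ge\kappa\ell,\qquad w(J)\le\kappa(|J|-1)\quad\text{for all }\emptyset\ne J\subsetneq\{0,\dots,\ell\}.\tag{3}$$

Let $M_i$ be the matrix of the map
$$(u_1,\dots,u_\ell)\mapsto(u_a-u_b)_{a,b\in E_i},\qquad\text{where }u_0=0 .$$
The nonzero vector $f=(f_1-f_0,\dots,f_\ell-f_0)\in V^\ell$ satisfies $M_if(x_i)=0$ for all $i$.

**Condition (3) implies (2).** Let $W\subseteq K^\ell$ have dimension $d\ge1$. Regard $u_0,\dots,u_\ell$ as linear forms on $W$. They span the dual space, so we can choose a basis $\lambda_1,\dots,\lambda_d$ among them. Put $a$ in $J_j$ if $j\ge0$ is least such that $u_a\in\operatorname{span}(\lambda_1,\dots,\lambda_j)$. This partitions $\{0,\dots,\ell\}$ into $d+1\ge2$ nonempty parts $J_0,\dots,J_d$.

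Suppose $E_i$ meets $c\ge1$ parts. Pick one element of $E_i$ from each of these parts, and subtract the form from the lowest part from the other $c-1$ forms. In the basis $\lambda_1,\dots,\lambda_d$, these differences have their last nonzero coefficients in distinct positions, so they are independent. Thus
$$\dim_KM_iW\ \ge\ c-1\ =\ (|E_i|-1)_+-\sum_{j=0}^d(|E_i\cap J_j|-1)_+ .$$
The inequality between the outer terms also holds when $E_i$ is empty. Summing over $i$ and using (3),
$$\sum_i\dim_KM_iW\ \ge\ w(\{0,\dots,\ell\})-\sum_{j=0}^dw(J_j)\ \ge\ \kappa\ell-\kappa(\ell-d)\ =\ \kappa d .$$

**The union bound.** By (3), the index $\ell$ lies in some $E_i$. So the tuple $(E_1,\dots,E_n)$ of subsets of $\{0,\dots,L\}$ determines both $\ell$ and the matrices $M_i$. There are at most $2^{(L+1)n}$ such tuples. Applying Lemma 3 to each tuple that satisfies (3) proves the theorem. ∎

## 5. Proof of Theorem 1

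Apply Theorem 2 with $V=\mathcal L(sP_\infty)$, $\Delta=Ls$, $r=\varepsilon n$ and $t=\lfloor\varepsilon n\rfloor+1$. We have $s\le k+g-1\le6p^h$ and $n\le4p^h/R$. Therefore
$$\delta=\frac{Ls}{p^h(p-1)-n}\ \le\ \frac{6L}{p-1-4/R}\ \le\ 2^{-3(L+1)/\varepsilon}.$$
When sampling with replacement, the terms $n$ and $4/R$ are absent.

Also $\binom ntL^t\le(L+1)^n\le2^{Ln}$. So the failure probability is at most
$$2^{(2L+1)n}\,\delta^{\,\varepsilon n-L}\ \le\ 2^{-(L+2)n+3L(L+1)/\varepsilon}\ \le\ 2^{-(L+1)n}.$$
When (1) holds, the code has dimension $k$, and dividing (1) by $(\ell+1)n$ gives the stated radius. ∎

## 6. Companion results

### Relaxed maximally recoverable tensor codes

Let $m=L+1$, and let $G$ be a matrix with columns $G_1,\dots,G_n$. Sets $A_1,\dots,A_m\subseteq[n]$ are *$G$-saturated* if the system
$$z_1+\dots+z_m=0,\qquad z_jG_i=0\quad(j\in[m],\ i\in A_j)$$
in row vectors $z_j$ has only the zero solution. For a generator matrix $G$, this says that a codeword of the tensor product with the $[m,m-1]$ parity code is determined by its entries $(j,i)$ with $i\in A_j$.

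Let $r$ be an integer, and let $Y$ be a $(k+r)\times n$ matrix of indeterminates. Following [BDGZ], a $k\times n$ matrix $G$ is $\mathrm{rMDS}^r(m)$ if every $Y$-saturated family is $G$-saturated.

**Theorem 4.** *In the setting of Section 2, let $r$ be an integer. Let the rows of $G$ be the evaluations of a basis of $V$. Then $G$ is $\mathrm{rMDS}^r(L+1)$ with probability at least $1-2^{(L+1)n}\beta$.*

*Proof.* Fix a $Y$-saturated family. Let $M_i$ be the matrix of $(u_1,\dots,u_L)\mapsto(u_j)_{j:\,i\in A_j}$, where $u_m=-(u_1+\dots+u_L)$. Saturation says that the only $L\times(k+r)$ matrix $Z$ with $M_iZY_i=0$ for all $i$ is $Z=0$. This is a rank condition, so it persists over the field $K(Y)$.

Given a subspace $W\subseteq K^L$, consider the matrices $Z$ whose columns lie in the $K(Y)$-span of $W$. They form a space of dimension $(k+r)\dim_KW$. On this space, the $i$th constraint has rank at most $\dim_KM_iW$. Since only $Z=0$ satisfies all the constraints, (2) holds.

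The family fails to be $G$-saturated exactly when some nonzero $f\in V^L$ has $M_if(x_i)=0$ for all $i$. Apply Lemma 3 and sum over the at most $2^{mn}$ families. ∎

The calculation of Section 5 applies unchanged. When $\varepsilon n$ is an integer, the codes of Theorem 1 are $\mathrm{rMDS}^{\varepsilon n}(m)$ with probability at least $1-2^{-mn}$. This gives [BDGZ, Theorem 4.35].

### Arbitrary varieties

Let $X\subseteq\overline F^{\,k}$ be an irreducible variety contained in no hyperplane through the origin, and let $\Omega\subseteq X\cap F^k$. Take $A$ to be the $F$-algebra generated by the coordinate functions on $X$. It is a domain, and we take $K$ to be its fraction field. The coordinate functions span a $k$-dimensional space $V$.

Let $\Delta$ be the largest number of zeros in $X\cap F^k$ of a polynomial of degree at most $L$ that is not identically zero on $X$. Then (Z) holds. So Theorems 2 and 4 apply to generator matrices with columns sampled from $\Omega$. This includes random Reed–Solomon codes and random linear codes.

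In this setting, with $r=2j$, the intermediate result [BDGZ, Theorem 4.10] bounds the probability that (1) fails by
$$B=2^{(L+1)n}\binom nj2^{(L+1)j}\delta^{\,j}.$$
Theorem 2 implies this bound whenever $j\ge L$. Take $t=j+L+1\le r+1$. The ratio of our bound to $B$ is at most
$$(n/j)^{L+1}\,L^{2(j+1)}\,2^{-(L+1)j}\,\delta\ \le\ 2^{(L+1)n/j}\,2^{L+1}\,\delta\ \le\ B^{1/j},$$
using $L^2\le2^{L+1}$. This ratio is at most $1$ whenever $B\le1$.

We do not recover that intermediate bound for $1\le j<L$. In that range it is vacuous unless $\delta<2^{-n}$, so it plays no part in the theorem on constant-sized fields. We also do not treat the low-codimension tensor codes of [BDGZ].
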